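# Stark Ladders and Coulomb Kicks: The Exact Weak Field Limit of Exciton Spectra in Superlattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The excitonic absorption inside the miniband of a biased superlattice is found analytically in the limit of weak field $F$. The result holds to all orders in the Coulomb interaction, for a broadening equal to any fixed fraction of the Stark ladder spacing. It is proved that the fine structure is governed by a two dimensional particle which receives two logarithmic kicks per Bloch period, and its spectrum is given as an explicit convergent series. The shape of the wells enters the interaction through one complex constant. The ladder is displaced by a term in $F\ln F$, and its fundamental harmonic is enhanced, relative to the Franz-Keldysh oscillations, by the square root of a Sommerfeld factor.

---

The optical spectrum of a biased superlattice is hardest to understand when the field is weak. The Stark ladder states then extend over many periods, and the number of channels coupled by the Coulomb interaction grows as $1/F$. Whittaker [1] solved these coupled equations numerically. He found that the Fano resonances of the ladder merge at low fields into an intricate, nearly periodic pattern, which survived at the smallest fields examined. In this letter, the limiting form of that pattern is obtained analytically from the same Hamiltonian, and the limit is proved.

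The pattern comes from electron-hole pairs which leave almost along the growth axis and are brought back by Bloch oscillation. Twice in each period the electron passes the hole, at an in-plane distance of order $F^{-1/2}$. A short range force would have no effect at this distance. The Coulomb force gives the wave a phase proportional to the logarithm of the distance, which focuses it equally well however weak the field is.

Several aspects of the problem have been studied before. The Fano resonances have been observed [2], and the numerical methods have been developed considerably [3]. Modulation of the ladder by miniband Franz-Keldysh oscillations, which occurs even without interaction, has also been seen [4]. The existing analytic treatments [5] separate the axial and in-plane motions adiabatically, which removes the coupling responsible for the line shapes. Excitonic Franz-Keldysh oscillations are known analytically for a parabolic band [6], where there is no Bloch oscillation. None of these works gives the weak field limit of the coupled problem.

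The present approach takes the idea of summing returning waves from closed orbit theory [7]. The logarithmic phase is that of eikonal scattering [8], and repeated Coulomb focusing is familiar in strong laser fields [9]. The proof uses complex scaling [10], applied in the plane only, and commutator estimates in the manner of Mourre and Gérard [11].

Units are chosen in which $\hbar$, the period $d$ and the in-plane reduced mass are unity. Let $x=(n,\mathbf r)$ be the electron-hole separation, with $n$ an integer, and let $f=eFd$. The Hamiltonian of Ref. [1] is

$$H_f=\tfrac12p^2+\varepsilon(\hat k)+V+fn,\qquad V(n,r)=-g\int\frac{\varpi(s)\,ds}{\sqrt{(n+s)^2+r^2}},\tag{1}$$

where $p=-i\nabla_r$ and $g>0$. The miniband $\varepsilon(k)=2\sum_{j=1}^M\Delta_j\cos jk$ is assumed to have $\varepsilon'>0$ on $(0,\pi)$. The probability density $\varpi$ comes from the Wannier functions. It is taken to be even, as for symmetric wells, and bounded by $Ce^{-c|s|}$.

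With $\delta_0=\delta_{n0}\delta(\mathbf r)$, the absorption is proportional to the imaginary part of $G_f(z)=[(H_f-z)^{-1}\delta_0](0)$, and $\mathrm{Im}\,z$ is the broadening. The divergent real constant in $G_f$ cancels in $G_f-G_0$.

Fix an energy $E=\varepsilon(k_0)$, $0<k_0<\pi$, which is not an eigenvalue of $H_0$. This excludes at most countably many energies. Put

$$v=\varepsilon'(k_0),\qquad \eta=g/v,\qquad Z(\tau)=E-\varepsilon(\tau).$$

The Bloch orbit is $fn=Z(\tau)$, where $\tau/f$ is the time. It consists of two excursions from the plane $n=0$, namely $\mathcal I_1=(-k_0,k_0)$ and $\mathcal I_2=(k_0,2\pi-k_0)$. Their lengths are denoted by $\tau_1,\tau_2$, and their phases are

$$\Phi_j=\frac1f\int_{\mathcal I_j}Z\,d\tau+(-1)^j\frac\pi2+\lim_{h\to0}\left[g\int_{\mathcal I_j,\,|Z|>h}\frac{d\tau}{|Z|}+\eta\ln\frac{4h^2}{f}\right].\tag{2}$$

For nearest neighbor hopping the limit equals $\eta\ln(16v^2\sin^2k_0/f)$. The only information needed from the zero field problem is the amplitude emitted along the axis,

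$$\Psi=\lim_{n_0\to\infty}\frac1{n_0}\sum_{n=1}^{n_0}2\pi n\,(2n)^{-i\eta}e^{-ik_0n}\,[(H_0-E-i0)^{-1}\delta_0](n,0),\tag{3}$$

whose existence is shown below. Finally, define matrices with indices $l,l'\ge0$,

$$\mathsf C_{ll'}=e^{\pi\eta/2}\Big(\frac{\pi}{\tau_1\tau_2}\Big)^{i\eta}\frac{\Gamma(l+l'+1-i\eta)}{l!\,l'!},\qquad (\mathsf D_j)_{ll'}=\delta_{ll'}\,e^{i\Theta_j}\Big(1-\frac{\tau_j}{2\pi}\Big)^{2l+1},$$

with $\Theta_j=\Phi_j+\xi\tau_j$. The main result is the following. *As $f\to0$, with $z=E+f\xi$,*

$$\boxed{G_f(z)-G_0(z)=\frac{\Psi^2f^{1-i\eta}}{v\,\tau_1\tau_2}\sum_{N=1}^\infty\ \sum_{j_1=1,2}\big(\mathsf D_{j_N}\mathsf C\,\mathsf D_{j_{N-1}}\cdots\mathsf C\,\mathsf D_{j_1}\big)_{00}+o(f)}\tag{4}$$

*where $j_1,j_2,\ldots$ alternate between 1 and 2. The series converges absolutely, and the error is uniform for $\xi$ in compact subsets of the upper half plane.*

The proof has four steps: a resolvent bound, the zero field wave, the propagation over many Bloch periods, and the matching of the last two. Throughout, $\langle y\rangle=(1+|y|^2)^{1/2}$, and $\zeta$ is a smooth even cutoff equal to one on $[-1,1]$. The norm $\|\cdot\|$ is that of $L^2$, and $\|u(n)\|$ refers to a single layer. Sobolev spaces involve in-plane derivatives only.

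The first step is to rotate $r$ into $\omega r$, with $\omega=e^{i\theta}$ and $\theta>0$ small. The rotated Hamiltonian $H_f^\theta$ has kinetic energy $\beta p^2/2$, where $\beta=\omega^{-2}$, so waves leaving the axis are damped. Expanding Eq. (1) in $s$, and differentiating it in $\theta$, gives

$$\Big|V_\theta+\frac{g}{\sqrt{n^2+\omega^2r^2+1}}\Big|\le\frac{C\ell}{\langle x\rangle^3},\qquad |V_\theta-V|\le C\theta W,\tag{5}$$

where $\ell=1+\ln_+(1/r)$ and $W=\langle r\rangle^2/\langle x\rangle^3$.

Write $\langle W\rangle_u=\langle u,Wu\rangle$ and $A=H_f^\theta-z$. Suppose that $\nu=\mathrm{Im}\,z\ge0$ is bounded and that $f+|z-E|\le C_0\nu$, which allows the case $f=0$, $z=E$. Define

$$\|u\|_+^2=\nu\|u\|^2+\|pu\|^2+\big\langle\langle n\rangle^{-5/4}+W\big\rangle_u ,$$

and let $\|\cdot\|_-$ be the dual norm. It will be shown that for each sufficiently small $\theta$,

$$\|u\|_+\le C_\theta\|Au\|_-\tag{6}$$

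uniformly in $f$ and $z$. It suffices to take $u$ on finitely many layers.

Put $\mathcal E=\|Au\|_-(\|u\|_++\|Au\|_-)$ and $\mathcal R=\nu\|u\|^2+\theta\|u\|_+^2+\mathcal E$. The imaginary part of $\langle u,Au\rangle$ gives

$$\|pu\|^2+\theta^{-1}\nu\|u\|^2\le C\langle W\rangle_u+C\mathcal E/\theta .\tag{7}$$

To bound $\langle W\rangle_u$, consider the two functions

$$b_1=\int_0^{n/L}\langle s\rangle^{-5/4}ds,\qquad b_2=\frac{n}{\sqrt{|x|^2+L^2}} .$$

For either one, $w=\partial_nb$ satisfies $0<w\le1/L$, $|n|w\le1$, $|\nabla w|\le Cw/L$ and $|\nabla_rb|^2\le w/L$. Let $\hat v=\varepsilon'(\hat k)$. Take the inner products of $(H_f-E)u$ with $(b\hat v+\hat vb)u$ and with $w(\varepsilon-E)u$. By Eq. (5), both are at most $C_L\mathcal R$.

In the imaginary part of the first product, the hopping term gives $\|w^{1/2}\hat vu\|^2+O(\langle w\rangle_u/L)$. In the second it gives $\|w^{1/2}(\varepsilon-E)u\|^2$. Together these control $\langle w\rangle_u$ for large $L$, since $\varepsilon'^2+(\varepsilon-E)^2$ has a positive minimum. The field contributes $O(f\|u\|^2)$, and the in-plane kinetic energy contributes $O(L^{-1/2}\|pu\|\langle w\rangle_u^{1/2}+L^{-1}\|pu\|^2)$. Including the potential,

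$$\langle w\rangle_u\le\frac CL\|pu\|^2+C\Big\langle \frac{\ell|b|}{\langle x\rangle^{2}}+\frac{\ell w}{\langle x\rangle}\Big\rangle_u+C_L\mathcal R.\tag{8}$$

For $b_1$, put $Y=L\langle w_1\rangle_u$ and $Y'=L\langle w_1\ell\langle x\rangle^{-1/2}\rangle_u$. Then Eq. (8) implies $Y\le C\|pu\|^2+CY'+C_L\mathcal R$. The form $\ell\langle x\rangle^{-1/2}$ is compact on $H^1$, so for every $\delta>0$,

$$\big\langle\ell\langle x\rangle^{-1/2}\big\rangle_\phi\le\delta\|\phi\|_{H^1}^2+C_\delta\|(H_0-E)\phi\|_{H^{-1}}^2 .$$

Otherwise a weak limit of counterexamples would be an eigenfunction at $E$. Apply this to $\phi=\zeta(n/L)u$, and use $\langle x\rangle^{-1/2}\le L^{-1/2}$ for $|n|>L$. The result is

$$Y'\le(C\delta+C_\delta L^{-1/2})(Y+\|pu\|^2)+C_{\delta,L}\mathcal R .$$

For small $\delta$ and then large $L$, it follows that $Y\le C\|pu\|^2+C'\mathcal R$ and $Y'\le C\delta\|pu\|^2+C'\mathcal R$.

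Now use Eq. (8) for $b_2$, with its own length $L_2$. Its potential term is at most $CY'$, and $W\le Cw_2+C_{L_2}\langle x\rangle^{-2}$. Hence

$$\langle W\rangle_u\le(C/L_2+C_{L_2}\delta)\|pu\|^2+C'\mathcal R .$$

Choose $L_2$, $\delta$ and $L$ in that order, so that the first term is absorbed in Eq. (7). Then $\|u\|_+^2+\theta^{-1}\nu\|u\|^2\le C(\mathcal R+\mathcal E/\theta)$, with $C$ independent of $\theta$. For small $\theta$ this proves Eq. (6).

The adjoint of $A$ is its complex conjugate, so $A$ is invertible when $\nu>0$. The physical values of $G_f-G_0$, and of the Green's function at $(n,0)$ with $n\ne0$, are $\beta$ times the rotated ones. For real $\omega$ this is a change of variable. For large $\nu$ it extends to complex $\omega$ through the uniformly convergent Born series in $\varepsilon+V_\theta$. Equation (6) then allows continuation in $z$. From now on $\theta$ is fixed, and small enough that $2\eta\theta<\pi\,\mathrm{Im}\,\xi$.

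The second step is to show that $(H_0^\theta-E)u_0=\delta_0$ has an even solution

$$u_0=\Psi B+u_1,\qquad B=\frac{(2|n|)^{i\eta}}{2\pi\beta|n|}\exp\Big(ik_0|n|+\frac{ivr^2}{2\beta|n|}\Big),\qquad \langle n\rangle^{3/4}u_1\in L^2,\tag{9}$$

with $B=0$ on the layer $n=0$.

Let $\mathcal G$ be the rotated Green's function for $g=0$. By residues, its in-plane Fourier transform is $ie^{i\kappa|n|}/\varepsilon'(\kappa)$, cut off to small $p$, plus a symbol of order $-2$ which is exponentially small in $n$. Here $\kappa=k_0-\beta p^2/2v+O(p^4)$, so $\mathrm{Im}\,\kappa\ge cp^2$. Rescaling $p$ by $s^{1/2}$, with $s=\langle n\rangle$, shows that

$$\mathcal G,\qquad s^{1/2}\nabla_r\mathcal G,\qquad s\big[\mathcal G(n+j)-e^{ijk_0\,\mathrm{sgn}\,n}\mathcal G(n)\big]\quad(|j|\le M)$$

are bounded by functions $\mathcal M_s(\mathbf r)$ with moments $\int r^q\mathcal M_s\,d^2r\le C_qs^{q/2}$. Also $\|\mathcal G(n)\|^2\le C/s$.

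Replace $V_\theta$ for the moment by $V'=-g/X$, where $X=(n^2+\omega^2r^2+L^2)^{1/2}$ and $L$ is a new large length. Put $\Lambda=\eta\ln(X+n)$. For a source with $n'\ge0$, define

$$Q(x,x')=1_{n\ge-M}\,\mathcal G(x-x')\,e^{\,i\,\mathrm{sgn}(n-n')[\Lambda(x)-\Lambda(x')]} .$$

For $n'<0$, use the mirror image with cutoff $1_{n<M}$. Let $Q$ act on rotationally symmetric measures $\mu$, with norm $\int\lambda^{7/8}d|\mu|$, where $\lambda=1+|n|+r^2$.

Applying the modified $H_0^\theta-E$ to $Q$ gives $1+K+J$, where $J$ comes from the cutoff. The identity $v\,\partial_n\Lambda=g/X$ cancels the potential and leaves

$$|K(x,x')|\le C\,\mathcal M_s(\mathbf r-\mathbf r')\Big[\frac1{|X|^2}+\frac{r}{|X|^2s^{1/2}}+\frac1{|X|s}\Big],\qquad s=\langle n-n'\rangle .$$

Integration over $\mathbf r$ with weight $(\lambda/\lambda')^{7/8}$, where $\lambda'=\lambda(x')$, costs a factor $C(1+|n|/\lambda')^{7/8}$. In the middle term, use $r\le C|X|$ when $|n|\le\lambda'$. When $|n|>\lambda'$, the moment bounds replace $r$ by $C|n|^{1/2}$. What remains are sums over $n$ of $(L+|n|)^{-\alpha}s^{-\alpha'}$, with

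$$(\alpha,\alpha')=(\tfrac98,0),\ (1,\tfrac12),\ (\tfrac58,\tfrac12),\ (\tfrac18,1).$$

By Hölder's inequality these vanish as $L\to\infty$, uniformly in $n'$. Thus $\|K\|\to0$.

The operator $J$ is uniformly bounded. It moves a source to the $2M$ nearest layers on the opposite side of the plane. Without the phases, $J^2=0$. Indeed $\mathcal G[\varepsilon,1_{n\ge-M}]\mathcal G=[1_{n\ge-M},\mathcal G]$, which for $n'\ge0$ vanishes in $n\ge-M$, where the second commutator acts. The second factor of $\mathcal G$ in $J^2$ spans at most $4M$ layers, and $|\nabla\Lambda|\le C/L$, so restoring the phases gives $\|J^2\|=O(1/L)$. Therefore $(K+J)^2$ is small for large $L$, and $Q'=Q(1+K+J)^{-1}$ is a right inverse of the modified operator.

Every $Q\mu$ has the form (9), possibly with different constants on the two sides. To see this, take a ring source at $x'$ with $n'\ge0$, and subtract $1_{n>0}\,e^{-ik_0n'-i\Lambda(x')}\mathcal G(x)e^{i\Lambda(x)}$. On $n\le2\lambda'$, each term has norm at most $C\lambda'^{3/4}\ln^{1/2}(2\lambda')$ with the weight $\langle n\rangle^{3/4}$. On $n>2\lambda'$, after removing $e^{i\Lambda(x)}$, the difference has Fourier transform $O(\lambda'p^2e^{-cnp^2})$, up to exponentially small terms. Its layer norm is then $O(\lambda'n^{-3/2})$. The total weighted norm is $O(\lambda'^{7/8})$, which can be integrated against $\mu$. Finally, $\mathcal Ge^{i\Lambda}-B$ has layer norm $O(n^{-3/2})$.

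It remains to solve $[1+(V_\theta-V')Q']\mu=\delta_0$. The operator $(V_\theta-V')Q$ is compact: its tails are uniformly small, like the first term of $K$, and the bounds on $\mathcal G$ and $\nabla_r\mathcal G$ give local compactness. By the Fredholm alternative, it is enough to exclude homogeneous solutions $u$ of the form just found. For these,

$$\|(H_0^\theta-E)\zeta(n/n_0)u\|_-=O(n_0^{-3/8}\ln^{1/2}n_0),$$

so $u=0$ by Eq. (6). Hence $u_0$ exists, and by uniqueness it is even.

The same cutoff and Eq. (6) identify $u_0$ as the limit of the resolvent as $\nu\to0$. Elliptic regularity on each layer gives $\sum_{n>0}n^{3/2}|u_1(n,0)|^2<\infty$. The constant in Eq. (9) is therefore given by Eq. (3). The construction also shows that $\Psi\to1$ as $g\to0$.

The third step concerns the motion at distances of order $1/f$. Put $\boldsymbol\rho=\sqrt f\,\mathbf r$, $P=-i\nabla_\rho$ and $S(\tau)=\int_0^\tau Z$. An envelope $a(\tau,\boldsymbol\rho)$, with $\tau$ on the whole real line, defines the wave

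$$I[a](n,\mathbf r)=\sqrt{\frac f{2\pi}}\int d\tau\,e^{-i\tau n+iS(\tau)/f}a(\tau,\sqrt f\,\mathbf r).$$

The map $I$ is an isometry on each period. Integration by parts gives

$$fn\,I[a]=I[Za-if\partial_\tau a].\tag{10}$$

By polynomial approximation, a bounded continuous function of $fn$ therefore acts on the envelope as the same function of $Z$, with error $o(1)$.

The limiting equation for the envelope will be shown to be

$$\mathcal L\varphi\equiv\Big(-i\partial_\tau+\tfrac12\beta P^2-\frac g{|Z|}-\xi\Big)\varphi=a\tag{11}$$

between the zeros of $Z$, which will be called crossings. Just before and just after a crossing, the condition is

$$\varphi\simeq(2|Z|/\sqrt f)^{\mp i\eta}\varphi_\mp,\qquad \varphi_+=(\omega\rho)^{-2i\eta}\varphi_- .\tag{12}$$

Let $a$ be smooth, rapidly decreasing in $\rho$, and compactly supported in $\tau$ away from the crossings. Let $\varphi$ be the solution vanishing at early times. It decays exponentially, because each kick has norm $e^{2\eta\theta}$ and $2\eta\theta<\pi\,\mathrm{Im}\,\xi$. The precise statement is

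$$f(H_f^\theta-z)^{-1}I[a]=I[\varphi]+o(1)\quad\text{in }L^2.\tag{13}$$

For two types of envelope $\tilde\varphi$, a wave $U=I[\tilde\varphi]+o(1)$ can be written down with $f^{-1}AU=I[\mathcal L\tilde\varphi]+o(1)$. The first type is smooth and compactly supported away from the crossings, and then $U=I[\tilde\varphi]$. Near $fn=0$ this wave is smaller than any power of $f$. Elsewhere $V_\theta/f\to-g/|fn|$, and Eq. (10) applies.

The second type carries a wave through a crossing at which $Z'=\sigma v$, with $\sigma=\pm1$. Let $a_0$ be a narrow smooth cutoff in $\tau$ times a function $\psi\in C_c^\infty(\mathbb R^2\setminus0)$. Put

$$U=\Xi\,I[a_0],\qquad \Xi=\big[\sqrt f\,(X_0-\sigma n)\big]^{-i\eta},\qquad X_0=\sqrt{n^2+\omega^2r^2}.$$

At fixed $fn=Z\ne0$, the factor $\Xi$ approaches the two factors in Eq. (12). Their product with $a_0$ defines $\tilde\varphi$, which has $\tilde\varphi_-=\psi$. Since $\partial_n\Xi=i\sigma\eta\,\Xi/X_0$ and $\hat vI[a_0]=I[Z'a_0]$,

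$$f^{-1}AU=\Xi\,I\big[(-i\partial_\tau+\tfrac12\beta P^2-\xi)a_0\big]+\tfrac12\beta[P^2,\Xi]\,I[a_0]+\frac{\eta\,\Xi}{fX_0}I[(\sigma Z'-v)a_0]+\ldots$$

The omitted terms are $O(f^{-1}|x|^{-2})$ times shifts of $I[a_0]$.

Write $(\sigma Z'-v)a_0=Za_1$, with $a_1$ smooth. By Eq. (10), the third term is $\eta\,\Xi\,(nI[a_1]+iI[\partial_\tau a_1])/X_0$. All coefficients are now bounded, because $r\ge cf^{-1/2}$ on the support of $\psi$. Stationary phase bounds each layer norm by $Cf^{1/2}$, so the layers $|fn|<h$ contribute $O(h^{1/2})$. On $|fn|>h$, the coefficients converge uniformly, up to constant phases, and reproduce $\mathcal L\tilde\varphi$. Letting $f\to0$ and then $h\to0$ proves the required property.

These two types suffice. Between crossings, $\varphi$ divided by its scalar Coulomb phase solves a heat equation, and lies in $L^2(d\tau;H^1)\cap H^1(d\tau;H^{-1})$. In this space the end values define a continuous map onto $L^2\times L^2$, and smooth compactly supported functions are dense in its kernel [12].

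Truncate $\varphi$ at a late time, approximate each $\varphi_-$ in $L^2$ by some $\psi$, and subtract the corresponding envelopes of the second type. The remainder has small end values, so it is close to one of the first type. The field enters these approximations only through constant phases. The resulting sum $\tilde\varphi$ is arbitrarily close to $\varphi$, and $\mathcal L\tilde\varphi-a$ is arbitrarily small in $L^2(d\tau;H^{-1})$. On each period, Eq. (6) gives $\|fA^{-1}I[a']\|\le C\|a'\|_{L^2(H^{-1})}$ for any $a'$. This proves Eq. (13).

The fourth step joins the zero field wave to this motion. Let $A_t=H_0^\theta+tfn-z$ for $|t|\le1$. For $n\ge1$, let $k_n$ be the root near $k_0$ of $\varepsilon(k_n)=z-tfn$. Put $v_n=\varepsilon'(k_n)$, $T_n=\int_0^n dn'/v_{n'}$ and

$$B_t=\frac{2^{i\eta}}{2\pi\beta\sqrt{vv_n}\,T_n}\exp\Big(i\int_0^nk_{n'}dn'+ig\int_1^n\frac{dn'}{n'v_{n'}}+\frac{ir^2}{2\beta T_n}\Big).$$

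Set $B_t(-n)=B_{-t}(n)$ and $B_t(0)=0$. Let $\chi(fn)$ be a smooth even cutoff which equals one near zero and vanishes well before the turning points.

The beam $B_t$ solves the eikonal and transport equations for the potential $-g/|n|$. The terms left in $e_t=A_tB_t$ are second derivatives of the envelope and $V_\theta+g/|n|$. Both are of relative order $n^{-2}$ when $r^2\sim|n|$. Each $t$ derivative costs at most $fn^2$. With $e_*=(H_0^\theta-E)B$, it follows that on the support of $\chi$,

$$\|\partial_t^je_t(n)\|\le C\frac{(f\langle n\rangle^2)^j}{\langle n\rangle^{5/2}},\qquad\|e_t(n)-e_*(n)\|\le C\frac{\min(1,f\langle n\rangle^2)}{\langle n\rangle^{5/2}}.\tag{14}$$

Take the trial function $U_t=\Psi\chi B_t+\zeta u_1$, where now $\zeta=\zeta(\sqrt f\,n)$. Its residual is

$$y_t=A_tU_t-\delta_0=\Psi[\varepsilon,\chi]B_t+\Big\{\Psi(\chi e_t-\zeta e_*)+[\varepsilon,\zeta]u_1+f(tn-\xi)\zeta u_1\Big\}.$$

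The first term is $O(f)$ in $L^2$, and so $O(f^{1/2})$ in $\|\cdot\|_-$. By Eqs. (9) and (14), the braces have norm $O(f^{9/16})$ with weight $\langle n\rangle^{5/8}$, and so also in $\|\cdot\|_-$.

Let $(\cdot,\cdot)$ be the bilinear product, and put $\Omega(t)=(U_t,y_t)$. The operator $A_t$ is symmetric for this product, and $U_t$ does not depend on $t$ on the layer $n=0$. Using $A_t^{-1}\delta_0=U_t-A_t^{-1}y_t$ twice gives the exact relation

$$G_f-G_0=\beta\big[(y_1,A_1^{-1}y_1)-(y_0,A_0^{-1}y_0)-\Omega(1)+\Omega(0)\big].\tag{15}$$

By Eq. (6), the braces can be dropped from the first two terms with error $o(f)$.

Only the first term matters. By reflection symmetry, $\Omega$ is even in $t$ and equals

$$\Psi^2(\chi B_t,A_t\chi B_t)+2\Psi(\zeta u_1,e_t)+\text{const}.$$

The second $t$ derivative of $(\zeta u_1,e_t)$ is $O(f^{11/8})$, by Eq. (14). In the other term, the short range remainder in Eq. (5) changes by at most $C\sum n^{-4}\min(1,f^2n^4)=O(f^{3/2})$ between $t=0$ and $t=1$. The second derivative of the rest is $f^2$ times a sum over each half line of $\exp(2i\int k)$ multiplied by a smooth amplitude. This amplitude has polynomial growth and gains a factor $1/n$ with each derivative. Since $2k_n$ stays away from multiples of $2\pi$, repeated summation by parts bounds the sum. Thus $\Omega(1)-\Omega(0)=o(f)$.

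At $t=0$ the beam has no turning point, and the trial function without $\chi$ has residual $o(f^{1/2})$ in $\|\cdot\|_-$. Hence $A_0^{-1}y_0=\Psi(\chi-1)B_0+o(1)$. Its product with $[\varepsilon,\chi]B_0$ oscillates as $e^{2ik_0|n|}$, and so sums to $o(f)$.

For the first term, let $\varphi^\sigma$ solve Eqs. (11) and (12) with $a=0$, starting at $\tau=-\sigma k_0$ from

$$\varphi_+=c_\sigma\delta(\boldsymbol\rho),\qquad c_\sigma=iv^{-1/2}f^{-i\eta/2}e^{-i\sigma\pi/4-iS(-\sigma k_0)/f}.$$

Let $\chi_\sigma(\tau)$ equal $\chi(Z(\tau))$ on the first outward leg and zero afterwards. Stationary phase gives $I[a]\simeq f|Z'|^{-1/2}e^{i\sigma\pi/4-i\tau n+iS/f}a$ at $Z(\tau)=fn$. Comparison with $B_1$ shows that

$$[\varepsilon,\chi]B_1=f\sum_\sigma I[-i\chi_\sigma'\varphi^\sigma]+o(f).$$

By Eq. (13), the response to this source is $\sum_\sigma I[(\chi_\sigma-1)\varphi^\sigma]+o(1)$. Since $S(\tau)+S(2\pi j-\tau)=2\pi jE$, Poisson summation gives

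$$(I[a],I[\varphi])=\sum_je^{2\pi ijE/f}\int d\tau\,d^2\rho\;a(2\pi j-\tau)\,\varphi(\tau).$$

By Eq. (11), the $\rho$ integral of $\varphi^{\sigma'}(2\pi j-\tau)\varphi^\sigma(\tau)$ is constant on the approach to the crossing $2\pi j+\sigma'k_0$. Its value is $c_{\sigma'}\varphi_-^\sigma(\rho=0)$. Each crossing after the start occurs once, and $\int\chi'_{\sigma'}\,d\tau=-1$. Collecting the phases of the successive excursions yields

$$G_f-G_0=\frac{i\Psi^2f^{1-i\eta}}{v}\sum_{N,\,j_1}e^{i(\Theta_{j_1}+\cdots+\Theta_{j_N})}\mathcal K_N+o(f),\tag{16}$$

$$\mathcal K_N=\beta\,\langle0|e^{-i\beta\tau_{j_N}P^2/2}(\omega\rho)^{-2i\eta}\cdots(\omega\rho)^{-2i\eta}e^{-i\beta\tau_{j_1}P^2/2}|0\rangle .$$

This is the return amplitude of the kicked particle. The bound $|\mathcal K_N|\le Ce^{2\eta\theta N}$ gives absolute convergence.

Rotating the contours shows that $\mathcal K_N$ is independent of $\theta$, so it may be evaluated at $\theta=\pi/4$. The angular average of each propagator is then

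$$(2\pi\tau_j)^{-1}e^{-(\rho^2+\rho'^2)/2\tau_j}\sum_{l\ge0}\frac{(\rho\rho'/2\tau_j)^{2l}}{l!^2}.$$

Every kick lies between one flight of each length, so it carries the Gaussian $e^{-\pi\rho^2/\tau_1\tau_2}$. Each radial integral is therefore a factor $\Gamma(l+l'+1-i\eta)$. Termwise integration is justified by comparison with $\eta=0$. The summand in Eq. (16) becomes $(\mathsf D_{j_N}\mathsf C\cdots\mathsf C\mathsf D_{j_1})_{00}/i\tau_1\tau_2$, which completes the proof of Eq. (4).

The first terms of the series have a simple meaning. They give

$$G_f-G_0=\frac{\Psi^2f^{1-i\eta}}{2\pi v}\left[\frac{e^{i\Theta_1}}{\tau_1}+\frac{e^{i\Theta_2}}{\tau_2}+\frac{\mathsf C_{00}}{\pi}e^{i(\Theta_1+\Theta_2)}+\cdots\right]+o(f).\tag{17}$$

The first two are the Franz-Keldysh oscillations from the bottom and the top of the miniband. The third has period $eFd$ in energy and is the fundamental harmonic of the Stark ladder. The fine structure is therefore of order exactly $F$ wherever $\Psi\ne0$, which explains its persistence in Ref. [1].

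The constant $\Psi$ cancels from the ratio of these harmonics. The interaction enhances the ladder, relative to the Franz-Keldysh oscillations, by

$$|\mathsf C_{00}|=\left(\frac{2\pi\eta}{1-e^{-2\pi\eta}}\right)^{1/2},\qquad\eta=\frac{e^2}{4\pi\varepsilon_0\varepsilon_r\hbar v},\tag{18}$$

where $v$ is now the axial group velocity in ordinary units. This factor depends on neither the in-plane mass nor the Wannier functions. For the structure of Ref. [1], with a 30 meV miniband, $d=85$ Å and $\varepsilon_r\approx14$, a cosine dispersion gives $\eta\approx0.8$ at the band center. The limiting enhancement there is a little over two.

The full series accounts for the changing line shapes. Grouping its terms gives

$$G_f-G_0=\Psi^2f^{1-i\eta}\big[\mathcal F_0+e^{i\Theta_1}\mathcal F_1+e^{i\Theta_2}\mathcal F_2\big]+o(f).$$

At given $E$, the $\mathcal F_j$ are field independent, $2\pi$ periodic functions of the single variable

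$$\Theta_1+\Theta_2=2\pi z/f+2\eta\ln(1/f)+\text{const}.$$

The periodic pattern is thus displaced from the free ladder by $-(\eta/\pi)f\ln(1/f)+O(f)$. The factors $e^{i\Theta_j}$ mix the three functions differently on successive rungs. The factor $f^{-i\eta}$ exchanges absorptive and dispersive shapes periodically in $\ln F$. Averaged over a period, the kicks amount to the potential $(2\eta/\pi)\ln\rho$, that of a line charge formed by the oscillating pair.

To conclude, the weak field fine structure of the superlattice exciton has been determined exactly, at any interaction strength and at any fixed resolution relative to the ladder spacing. A problem with a diverging number of coupled channels reduces to one zero field amplitude and an explicit series of Gamma functions. The result is asymptotic and gives no numerical error bound at a specified field. It also excludes the miniband edges, including the saddle point itself, where $v$ vanishes. Within the miniband, Eq. (18) could be tested by modulation spectroscopy of the kind used in Ref. [4].

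---

[1] D. M. Whittaker, "Saddle Points and Stark Ladders: Exact Calculations of Exciton Spectra in Superlattices," arXiv:cond-mat/9405062.

[2] C. P. Holfeld, F. Löser, M. Sudzius, K. Leo, D. M. Whittaker and K. Köhler, Phys. Rev. Lett. **81**, 874 (1998).

[3] See, for example, N. Linder, Phys. Rev. B **55**, 13664 (1997); S. Glutsch, *Excitons in Low-Dimensional Semiconductors* (Springer, 2004); K. Hino and N. Toshima, Phys. Rev. B **71**, 205326 (2005).

[4] K. H. Schmidt, N. Linder, G. H. Döhler, H. T. Grahn, K. Ploog and H. Schneider, Phys. Rev. Lett. **72**, 2769 (1994).

[5] A. G. Zhilich, Sov. Phys. Solid State **34**, 1875 (1992); B. S. Monozon and P. Schmelcher, arXiv:1606.05728.

[6] I. A. Merkulov, Sov. Phys. JETP **39**, 1140 (1974); A. G. Aronov and A. S. Ioselevich, Sov. Phys. JETP **47**, 548 (1978).

[7] M. L. Du and J. B. Delos, Phys. Rev. Lett. **58**, 1731 (1987); J. Gao and J. B. Delos, Phys. Rev. A **46**, 1455 (1992).

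[8] R. J. Glauber, in *Lectures in Theoretical Physics*, Vol. 1 (Interscience, 1959), p. 315.

[9] T. Brabec, M. Yu. Ivanov and P. B. Corkum, Phys. Rev. A **54**, R2551 (1996).

[10] J. Aguilar and J. M. Combes, Commun. Math. Phys. **22**, 269 (1971).

[11] E. Mourre, Commun. Math. Phys. **78**, 391 (1981); C. Gérard, J. Funct. Anal. **254**, 2707 (2008).

[12] J.-L. Lions and E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications*, Vol. I (Springer, 1972), Chap. 1.
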